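\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{cor}{Corollary}[section]
\newtheorem{thm}[cor]{Theorem}
\newtheorem{lem}[cor]{Lemma}
\newtheorem{rem}[cor]{Remark}
\newtheorem{defi}[cor]{Definition}
\newtheorem{exa}[cor]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{{\cal G}}
\newcommand{\pf}{\noindent Proof: }
\newcommand{\done}{\hfill $\Box$\par\bigskip}

\begin{document}

\title{A Short Proof of the Block LU Theorem\\ for M--matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A singular M--matrix need not be the product of a lower and an upper
triangular M--matrix. McDonald and Schneider determined when it is,
and found the finest block triangular forms that the two factors can
take in general. We give a short proof of their theorem in its full
block form. The minimality half follows from the sign of one vector.
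The existence half follows from an induction which keeps track of one
nonsingular principal submatrix and makes no use of singular classes.
The proof also shows that a factorization with prescribed blocks exists
exactly when a certain principal minor, read off from the graph of the
matrix, is nonzero.
\end{abstract}

\section{Introduction}

The factorization of an M--matrix $A$ as $LU$, with $L$ a lower and $U$
an upper triangular M--matrix, goes back to Fiedler and Pt\'ak,
\cite{FP}, who treated nonsingular $A$. Kuo, \cite{K}, extended it to
singular irreducible $A$, and Varga and Cai, \cite{VC}, described by
means of the graph $\G(A)$ all the cases in which $L$ can be taken
nonsingular. McDonald and Schneider, \cite{MS}, allowed both factors to
be singular and block triangular. Their main result says that each
singular class of $A$ forces a diagonal block either in $L$ or in $U$
(minimality, \cite[Theorem 3.5]{MS}), and that however these choices are
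made, no larger blocks are needed (existence, \cite[Theorem 3.7]{MS}).
The criterion for a triangular factorization, \cite[Corollary 3.9]{MS},
is a special case. For general matrices there are rank criteria for an
LU factorization, see \cite{OJ} and \cite{D}, but these do not control
the signs of the factors.

In this paper we prove the three results just named, using only
textbook properties of M--matrices. The only earlier proof known to us
is the one in \cite{MS}, and we simplify both halves of it.

The difficulty in the minimality theorem is to show that whatever is
accessed from a singular class of $L$ in $\G(A)$ is also accessed from
it in $\G(L)$. In \cite[Lemma 3.2]{MS} this is done by choosing a path
and proving two claims, the second of them by a simultaneous induction
along the path on two statements about the entries of $L$ and $U$. We
replace all of this by a single inequality, (\ref{key}) below. The
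statement is related to Carlson's theorem on nonnegative solutions of
M--matrix equations, \cite{C}, \cite{HS}, and our vector $z$ may be
viewed as a certificate for the necessity part of that theorem, which we
do not use. Spreading the support of a vector by a power of a
nonnegative matrix with positive diagonal is a classical device, see
\cite{W} and, in the setting of cones, \cite{TS}.

For the existence theorem we use the same two reductions as \cite{MS}:
taking a Schur complement, and splitting off the vertices accessed from
the first one. There the theorem itself is applied to the reduced
matrix, so the singular classes, their last vertices, the intervals
attached to them and their assignment to $L$ or $U$ all have to be
followed through each reduction. We use a different induction
hypothesis, in which these data are replaced by one nonsingular
principal submatrix. Its inheritance is immediate from Schur's
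determinant formula.

The paper is arranged as follows. Section 2 fixes the notation and lists
the standard facts that we need. In Section 3 we prove minimality in
Theorem \ref{min} and existence in Theorem \ref{ex}. Corollary \ref{eq}
combines them and adds the determinantal criterion, and Corollary
\ref{tri} is the triangular case. We recover the theorem of Varga and
Cai in Remark \ref{vc} and finish with an example. The further results
of \cite[Sections 4 and 5]{MS}, on inverse nonnegative factors and on
LBU factorizations, are not considered here.

\section{Definitions}

Our terminology is mostly that of \cite{MS}. Put
$\langle n\rangle=\{1,\ldots,n\}$. All matrices are real, and
inequalities between them are entrywise. A vector is {\it semipositive}
if it is nonnegative and nonzero. The submatrix of $X=[x_{jk}]$ with
rows in $J$ and columns in $K$ is $X_{JK}$, and $J'$ is the complement
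of $J$. Submatrices keep their original indices, and the empty matrix
counts as a nonsingular M--matrix.

A square matrix with nonpositive off--diagonal entries is a
{\it Z--matrix}. An {\it M--matrix} is a matrix $\alpha I-P$ with
$P\geq 0$ and $\alpha$ at least the spectral radius of $P$.

The {\it graph} $\G(X)$ has an edge from $j$ to $k$ when $x_{jk}\neq 0$.
If a path, possibly empty, leads from $j$ to $k$, then $j$ has
{\it access} to $k$, and $k$ is {\it accessed from} $j$. The
{\it classes} of $X$ are the equivalence classes of mutual access. A
class $S$ is {\it singular} if $X_{SS}$ is singular.

We use four standard facts, for which see \cite{BP}, Chapter 2, Theorem
1.1, and Chapter 6, Theorems 2.3, 4.6 and 4.16.

\begin{description}
\item[(M1)] A Z--matrix is an M--matrix if and only if its principal
minors are nonnegative. In particular, principal submatrices of
M--matrices are M--matrices, and so is a block triangular Z--matrix
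whose diagonal blocks are M--matrices.
\item[(M2)] A nonsingular M--matrix has positive principal minors and a
nonnegative inverse.
\item[(M3)] A singular M--matrix has semipositive left and right null
vectors.
\item[(M4)] If $X$ is an M--matrix, then $X_{RR}$ is singular if and
only if $R$ contains a singular class of $X$.
\end{description}

\noindent
Fact (M4) is usually stated for irreducible $X$, where it says that
proper principal submatrices are nonsingular. The general case follows
because $\det X_{RR}$ is the product of the minors
$\det X_{R\cap C,\,R\cap C}$ over the classes $C$ of $X$.

An {\it order preserving partition} divides the index set into
{\it blocks} of consecutive indices, listed in increasing order. It
{\it encompasses} a set if one of its blocks contains that set, and it
{\it refines} another such partition if each of its blocks is
encompassed by the other. A matrix $X$ is {\it block lower triangular}
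with respect to an order preserving partition $\Psi$ if $x_{jk}=0$
whenever $k$ lies in a later block than $j$. The finest such $\Psi$ is
the {\it block lower triangular self--partition} of $X$. Thus $X$ is
block lower triangular with respect to $\Psi$ exactly when this
self--partition refines $\Psi$. The upper triangular notions are
obtained by transposition.

\begin{defi}\label{FT} {\em
Let $S_1,\ldots,S_m$ be the singular classes of $A$, and put
$\mu_i=\max S_i$. In $\G(A)$, let $f_i$ be the largest vertex accessed
from $S_i$, and let $t_i$ be the largest vertex with access to $S_i$.
Set
$$F_i=\{\mu_i,\mu_i+1,\ldots,f_i\},\qquad
  T_i=\{\mu_i,\mu_i+1,\ldots,t_i\}.$$}
\end{defi}

The next definition looks at single vertices instead of classes.

\begin{defi}\label{lowup} {\em
Let $\Psi$ and $\Upsilon$ be order preserving partitions of the index
set of $A$. A vertex $k$ of $\G(A)$ is {\it lower} if it has no access
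to a later block of $\Psi$, and {\it upper} if it is not accessed from a
later block of $\Upsilon$. A {\it $(\Psi,\Upsilon)$--factorization} of
$A$ is a factorization $A=LU$ into M--matrices in which $L$ is block
lower triangular with respect to $\Psi$ and $U$ is block upper
triangular with respect to $\Upsilon$.}
\end{defi}

Since the vertices of $S_i$ have access to one another,
\begin{equation}\label{dict}
\begin{array}{l}
\mbox{$\mu_i$ is lower if and only if $\Psi$ encompasses $F_i$,}\\
\mbox{$\mu_i$ is upper if and only if $\Upsilon$ encompasses $T_i$.}
\end{array}
\end{equation}
Notice also the symmetry given by $A^T=U^TL^T$. Replacing
$(A,\Psi,\Upsilon)$ by $(A^T,\Upsilon,\Psi)$ exchanges the two factors,
the sets $F_i$ and $T_i$, and the lower and upper vertices.

\section{Block LU Factorizations with Singular Factors Allowed}

We first show that no edge of $\G(A)$ leaves the set accessed in $\G(L)$
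from a singular class of $L$. This is \cite[Lemma 3.2]{MS}, with a new
proof.

\begin{lem}\label{closed}
Let $A=LU$, where $A$, $L$ and $U$ are $n\times n$ M--matrices. Let $Q$
be a singular class of $L$, and let $V$ be the set of vertices accessed
from $Q$ in $\G(L)$. Then $A_{VV'}=0$.
\end{lem}

\pf
Extend a semipositive left null vector of $L_{QQ}$ by zeros to a vector
$y$. Then $y^TL\leq 0$, as $L$ is a Z--matrix. Take $\alpha$ so large
that $P=\alpha I-L$ is nonnegative with positive diagonal, and put
$$z^T=y^TP^n,\qquad w^T=z^TL=(y^TL)P^n\leq 0.$$
The vector $z$ is positive on the vertices accessed in $\G(L)$ from the
support of $y$, that is on $V$, and it is zero elsewhere. As
$L_{VV'}=0$, the vector $w$ also vanishes outside $V$. So for
$j\notin V$ the $j$th entry of $z^TA=w^TU$ reads
\begin{equation}\label{key}
\sum_{k\in V}z_k\,a_{kj}\;=\;\sum_{k\in V}w_k\,u_{kj}\;\geq\;0 .
\end{equation}
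On the left $z_k>0$ and $a_{kj}\leq 0$. Hence $a_{kj}=0$ for every
$k\in V$.
\done

The blocks forced on $L$ and $U$ can now be read off. The comparison of
$A_{SS}$ with $L_{SS}U_{SS}$ which opens the next proof is taken from
\cite[Lemma 3.4]{MS}.

\begin{thm}[Minimality]\label{min}
Let $A=LU$, where $A$, $L$ and $U$ are $n\times n$ M--matrices, and use
the notation of Definition \ref{FT}. Then each $S_i$ contains a singular
class of $L$ or of $U$. If it contains one of $L$, the block lower
triangular self--partition of $L$ encompasses $F_i$. If it contains one
of $U$, the block upper triangular self--partition of $U$ encompasses
$T_i$.
\end{thm}

\pf
Write $S=S_i$ and take a semipositive $x$ with $A_{SS}x=0$. Since
$A_{SS}-L_{SS}U_{SS}=L_{SS'}U_{S'S}\geq 0$, we have
$L_{SS}U_{SS}\,x\leq 0$. If $L_{SS}$ and $U_{SS}$ were both nonsingular,
(M2) would give $x\leq 0$. So one of them is singular, and by (M4) $S$
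contains a singular class $Q$ of $L$ or of $U$.

Let $Q\subseteq S$ be any singular class of $L$, and let $V$ be as in
Lemma \ref{closed}. Let $h$ be the last vertex of the block containing
$\mu_i$ in the block lower triangular self--partition of $L$. No edge of
$\G(L)$ leaves $\langle h\rangle$, and $Q\subseteq\langle h\rangle$, so
$V\subseteq\langle h\rangle$. By Lemma \ref{closed}, $V$ contains every
vertex accessed in $\G(A)$ from $Q$, hence every vertex accessed from
$S$. Thus $f_i\leq h$, as required. The assertion on $U$ follows by
transposition.
\done

We turn to the construction of factorizations. The following lemma is
the form of the existence theorem which is suited to induction.

\begin{lem}\label{build}
Let $A$ be an M--matrix, and let $\Psi$ and $\Upsilon$ be order
preserving partitions of its index set. Suppose that $A_{NN}$ is
nonsingular and that each vertex outside $N$ is lower or upper. Then $A$
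has a $(\Psi,\Upsilon)$--factorization.
\end{lem}

\pf
We use induction on the order of $A$, starting from the empty matrix.
Let $p$ be the first vertex. Transposing if necessary, we may assume
that $p\in N$ or that $p$ is lower. Define a set $V$, with complement
$W$, and a matrix $X\leq 0$ as follows.
\begin{description}
\item[(a)] If $p\in N$, then $a_{pp}>0$ by (M2). Take $V=\{p\}$ and
$X=A_{VW}/a_{pp}$.
\item[(b)] Otherwise let $V$ be the set of vertices accessed from $p$ in
$\G(A)$, and take $X=0$.
\end{description}
In either case $A_{VW}=A_{VV}X$, and $V$ lies in the first block of
$\Psi$.

The matrix $B=A_{WW}-A_{WV}X$ is a Z--matrix. For $R\subseteq W$ the
minor $\det B_{RR}$ equals
$\det A_{R\cup\{p\},\,R\cup\{p\}}/a_{pp}$ in case (a), by Schur's
formula, and $\det A_{RR}$ in case (b). So by (M1) and (M2), $B$ is an
M--matrix whose principal submatrix on $N\cap W$ is nonsingular. An edge
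$j\to k$ of $\G(B)$ comes from an edge $j\to k$ or a path $j\to p\to k$
in $\G(A)$. Hence lower and upper vertices in $W$ remain so for $B$ and
the partitions restricted to $W$. By induction $B$ has a factorization
$\hat L\hat U$ for these partitions. Listing $V$ before $W$ for the
purpose of display only, we obtain
\begin{equation}\label{step}
A=\begin{bmatrix}A_{VV}&0\\ A_{WV}&\hat L\end{bmatrix}
  \begin{bmatrix}I&X\\ 0&\hat U\end{bmatrix}=LU .
\end{equation}
Both factors are M--matrices by (M1). Apart from the entries of
$\hat L$, the nonzero entries of $L$ lie in columns of the first block
of $\Psi$. Apart from the entries of $\hat U$, those of $U$ lie on the
diagonal or in the first row. Block triangularity puts no restriction on
these positions, so $LU$ is a $(\Psi,\Upsilon)$--factorization.
\done

\begin{thm}[Existence]\label{ex}
Let $A$ be an $n\times n$ M--matrix, use the notation of Definition
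\ref{FT}, and split $\langle m\rangle$ into disjoint sets $J$ and $K$.
Let $\Psi$ and $\Upsilon$ be the finest order preserving partitions of
$\langle n\rangle$ which encompass the $F_i$, $i\in J$, and the $T_i$,
$i\in K$, respectively. Then $A=LU$ for M--matrices $L$ and $U$ whose
block lower and block upper triangular self--partitions refine $\Psi$
and $\Upsilon$ respectively.
\end{thm}

\pf
The set $N=\langle n\rangle\setminus\{\mu_1,\ldots,\mu_m\}$ contains no
singular class, so $A_{NN}$ is nonsingular by (M4). Each $\mu_i$ is
lower or upper by (\ref{dict}). Apply Lemma \ref{build}.
\done

The two halves combine into a test involving a single minor.

\begin{cor}\label{eq}
For an $n\times n$ M--matrix $A$ and order preserving partitions $\Psi$
and $\Upsilon$ of $\langle n\rangle$, the following are equivalent:
\begin{description}
\item[(i)] $A$ has a $(\Psi,\Upsilon)$--factorization.
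\item[(ii)] For each $i\in\langle m\rangle$, $\Psi$ encompasses $F_i$ or
$\Upsilon$ encompasses $T_i$.
\item[(iii)] $\det A_{NN}\neq 0$, where $N$ is the set of vertices which
are neither lower nor upper.
\end{description}
\end{cor}

\pf
Theorem \ref{min} shows that (i) implies (ii). If (ii) holds, then $N$
contains no $\mu_i$ by (\ref{dict}), and (iii) follows from (M4). Lemma
\ref{build} shows that (iii) implies (i).
\done

When all the blocks of $\Psi$ and $\Upsilon$ are single vertices, this
becomes the following statement. The equivalence of (i) and (ii) is
\cite[Corollary 3.9]{MS}.

\begin{cor}\label{tri}
For an M--matrix $A$ the following are equivalent:
\begin{description}
\item[(i)] $A$ is the product $LU$ of a lower triangular M--matrix $L$
and an upper triangular M--matrix $U$.
\item[(ii)] For each $i\in\langle m\rangle$, $F_i=\{\mu_i\}$ or
$T_i=\{\mu_i\}$.
\item[(iii)] $\det A_{NN}\neq 0$, where $N$ is the set of vertices which
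both have access to a larger vertex and are accessed from a larger
vertex in $\G(A)$.
\end{description}
\end{cor}

\begin{rem}\label{vc} {\em
If every vertex outside $N$ is lower, the proof of Lemma \ref{build}
never transposes, and (\ref{step}) yields a unit upper triangular $U$.
So if $F_i=\{\mu_i\}$ for all $i$, then $A$ has a triangular
factorization into M--matrices with $U$ nonsingular. The converse
follows from Theorem \ref{min}, since a nonsingular $U$ has no singular
class. Transposing gives the theorem of Varga and Cai, \cite{VC}: such a
factorization exists with $L$ nonsingular if and only if
$T_i=\{\mu_i\}$ for all $i$.}
\end{rem}

Our closing example shows the test and the construction at work.

\begin{exa} {\em
For $0<t\leq 1$ consider the M--matrix
$$A=\left[\begin{array}{rrrr}
1&-1&0&0\\ -t&1&-1&0\\ 0&0&1&0\\ 0&-1&0&1
\end{array}\right].$$
In Corollary \ref{tri} we have $N=\{1,2\}$ and $\det A_{NN}=1-t$. Thus a
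triangular factorization into M--matrices exists exactly when $t<1$.

Now let $t=1$, so that $S_1=\{1,2\}$, $F_1=\{2,3\}$ and $T_1=\{2,3,4\}$.
Take $\Psi=(\{1\},\{2,3\},\{4\})$, and let the blocks of $\Upsilon$ be
single vertices. The vertices $2$, $3$ and $4$ are lower, so Lemma
\ref{build} applies with $N=\{1\}$. Its proof removes in turn $V=\{1\}$,
$V=\{2,3\}$ and $V=\{4\}$, and gives
$$L=\left[\begin{array}{rrrr}
1&0&0&0\\ -1&0&-1&0\\ 0&0&1&0\\ 0&-1&0&1
\end{array}\right],\qquad
U=\left[\begin{array}{rrrr}
1&-1&0&0\\ 0&1&0&0\\ 0&0&1&0\\ 0&0&0&1
\end{array}\right].$$
By Theorem \ref{min}, the block $\{2,3\}$ of $L$ can be split only if
the self--partition of $U$ encompasses $\{2,3,4\}$.}
\end{exa}

\end{document}
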